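\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Finding cliques using few probes: a two-point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm adaptively probes $q$ pairs of vertices of $G_{n,\frac12}$ and must then output a clique. For all large $n$ and $q$, we show that the largest size that it is likely to achieve is one of two explicit consecutive integers. Previously this size was known up to an additive $O(\log\log n)$. For $q=n^\delta$ with $1<\delta<2$, it is $(1+\delta/2)\log n-2\log\log n$ plus a bounded oscillating term, and three rounds of probes suffice. When the supply of vertices is unlimited, the number of probes needed to find a clique of size $k$ has a sharp threshold of order $k^{4/3}2^{2k/3}$, which we determine up to a factor of $1+o(1)$.
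\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be drawn from $G_{n,\frac12}$. An algorithm with unrestricted computation makes at most $q$ \emph{probes}. Each probe reveals whether one pair of vertices is an edge, and may depend on all earlier answers. How large a clique can the algorithm find? Feige, Gamarnik, Neeman, R\'acz and Tetali~\cite{FGNRT} asked this question. They proved that $n^\delta$ probes with $\delta<2$, made in a constant number $\ell$ of rounds, are unlikely to find a clique of size $\alpha\log n$, for some $\alpha=\alpha(\delta,\ell)<2$. (Logarithms are to base~2.) Recently Roy Choudhury and Rao~\cite{RR} showed that for $1\le\delta<2$ the answer is $(1+\delta/2)\log n+O(\log\log n)$.

When the whole graph is visible, the answer is known to within two consecutive integers: it is essentially $\lfloor\omega(n)\rfloor$ (see Remark~\ref{rem:matula}), where
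\[
\omega(h):=2\log h-2\log\log h+2\log e-1 .
\]
In this paper we obtain the same precision for every number of probes.

To see what to expect, consider the following algorithm from~\cite{FGNRT}. Start with $2^ah$ vertices and take $a$ greedy steps, each of which selects a vertex and keeps only its neighbors. This costs about $2^{a+1}h$ probes and leaves about $h$ vertices. Then probe all pairs among them. Accordingly, call a pair $(a,h)$, with $a\ge0$ an integer and $h\ge4$ a real number, \emph{feasible} if
\begin{equation}\label{eq:feasible}
2^ah\le n\qquad\text{and}\qquad 2^{a+1}h+\tfrac12h^2\le q,
\end{equation}
and define
\[
\kappa=\kappa(n,q):=\max\{a+\omega(h):(a,h)\text{ is feasible}\}.
\]
Our main result is that no algorithm improves on this, even by an additive constant. Since there are fewer than $n^2$ pairs, we always assume that $q\le n^2$.

\begin{thm}\label{thm:main}
Fix $\eps>0$, let $q\to\infty$, and let $n\ge\sqrt q$ be arbitrary.
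\begin{enumerate}
\item[(a)] There is an algorithm that makes at most $q$ probes and with high probability (w.h.p.) outputs a clique of size at least $\lfloor\kappa-\eps\rfloor$. If $q=n^\delta$ for a fixed $\delta<2$, then three rounds suffice when $\delta>1$, and two rounds suffice when $\delta>6/5$.
\item[(b)] Every algorithm that makes at most $q$ probes, in any number of rounds, outputs a clique of size larger than $\lfloor\kappa+\eps\rfloor$ with probability at most $q^{-\eps/2+o(1)}$.
\end{enumerate}
\end{thm}

The two bounds coincide unless $\kappa$ is within $\eps$ of an integer. Here are two explicit forms of the result. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{cor}\label{cor:explicit}
If $q/n\to\infty$ and $q\le n^2/2$, then Theorem~\ref{thm:main} holds with
\[
\kappa=\log n+\tfrac12\log q-2\log\log q+2\log e+\tfrac32-\Big\|\log\frac{n}{\sqrt{2q}}\Big\|+o(1).
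\]
\end{cor}

\begin{cor}\label{cor:threshold}
Let $g_y:=(y/e)2^{(y-1)/2}$ and $q_k:=\min_{0\le a<k}\big(2^{a+1}g_{k-a}+\frac12g_{k-a}^2\big)$, where $a$ is an integer. Then $q_k=\Theta(k^{4/3}2^{2k/3})$. Fix $0<\eta<1$, let $k\to\infty$, and let $n\ge q_k$. With $(1+\eta)q_k$ probes one can find a clique of size $k$ w.h.p., whereas with $(1-\eta)q_k$ probes every algorithm fails w.h.p.
\end{cor}

Section~\ref{sec:algorithms} analyzes the algorithms. The upper bound, which is our contribution, is proved in Section~\ref{sec:upper} through a bound on the expected number of cliques found (Theorem~\ref{thm:quant}). The corollaries are derived in Section~\ref{sec:explicit}. It remains open to obtain the same precision for algorithms restricted to two rounds when $\delta\le6/5$, or to a constant number of rounds when $q=O(n)$.

\begin{remark}\label{rem:matula}
Apart from the Chernoff and Hoeffding inequalities, the only result that we quote is that of Matula~\cite{Matula} and Bollob\'as and Erd\H{o}s~\cite{BE}: for fixed $\eps>0$ and $h\to\infty$, the clique number of $G_{h,\frac12}$ is w.h.p.\ between $\lfloor\omega(h)-\eps\rfloor$ and $\lfloor\omega(h)+\eps\rfloor$.
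\end{remark}

\subsection{Related work}

Alweiss, Ben Hamida, He and Moreira~\cite{ABHM} removed the restriction on the number of rounds from the theorem of~\cite{FGNRT}, adapting a method of Conlon, Fox, Grinshpun and He~\cite{CFGH}. Better constants for a bounded number of rounds were given by Feige and Ferster~\cite{FF}, whose bound is tight to first order for two rounds and $\delta\le6/5$, and by Cs\'oka and Pongr\'acz~\cite{CP}.

The closest work is that of Roy Choudhury and Rao~\cite{RR}, who also treat other edge densities. For $q=n^\delta$ with $1\le\delta<2$, they place the optimal size between
\[
(1+\delta/2)\log n-2\log\log n-O(1)\qquad\text{and}\qquad(1+\delta/2)\log n+C\log\log n .
\]
With unlimited vertices, they place the number of probes needed for a $k$-clique between $k^{-C}2^{2k/3}$ and $O(k^{4/3}2^{2k/3})$. These bounds come from an estimate of the expected number of cliques found that is accurate up to a factor of $k^{O(k)}$. Theorem~\ref{thm:main} requires accuracy $2^{o(k)}$.

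We use several earlier ideas. Stopping the algorithm and charging a clique for its unprobed pairs goes back to~\cite{FGNRT,CFGH}. Our first stopping time, at which about $\log n$ vertices cover the probes made inside the clique, is a variant of the one in~\cite[Section~3]{RR}. Theorem~\ref{thm:count}(a) can be viewed as a stability version of the counting lemma used there. Lemma~\ref{lem:deletion} is the deletion method of R\"odl and Ruci\'nski~\cite{RoRu}; see also~\cite{JR}. The main new step is an accurate count at a second stopping time, when almost all pairs of the clique have been probed.

\section{Algorithms}\label{sec:algorithms}

An algorithm touches at most $2q$ vertices, and these can be relabeled in order of first appearance. Also, the second condition in~\eqref{eq:feasible} implies the first if $n\ge2q$. So we may assume that $\sqrt q\le n\le2q$. Throughout, let
\[
L:=\tfrac12\log q,\qquad a_*:=\log n-L\in[0,L+1].
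\]

\begin{lemma}\label{lem:kappa}
We have $\kappa=a_*+2L-2\log L+O(1)$, and an optimal pair satisfies $h=\Theta(\sqrt q)$ and $a=a_*+O(1)$. Multiplying $n$ and $q$ by factors $1+o(1)$ changes $\kappa$ by $o(1)$.
\end{lemma}

\begin{proof}
Every feasible pair satisfies $h\le\sqrt{2q}$ and $a+\omega(h)\le\log n+\log h-2\log\log h+O(1)$. The pair $(\lfloor a_*\rfloor,\sqrt q/8)$ is feasible. Comparing the two gives the first sentence. For the second, an optimal pair for either choice of parameters becomes feasible for the other after $h$ is multiplied by $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We tune the algorithms of~\cite{FGNRT}, aborting if the budget is exceeded. Let $(a,h)$ be optimal, let $\eta>0$ be small in terms of $\eps$, and let $V'$ be a set of $\lfloor(1-\eta)2^ah\rfloor$ vertices.

Take $a$ greedy steps in $V'$. Since $a=O(\log h)$, the Chernoff bound shows that w.h.p., for every $i\le a$, there are $(1+o(1))2^{-i}|V'|$ vertices left after $i$ steps. So these steps cost at most $2^{a+1}h$ probes and leave $(1-\eta+o(1))h$ vertices, no pair of which has been probed. Probe all these pairs. By Remark~\ref{rem:matula}, w.h.p.\ we obtain a clique of total size at least $a+\lfloor\omega(h)-\eps\rfloor=\lfloor\kappa-\eps\rfloor$.

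For $q=n^\delta$ with $1<\delta<2$ we have $2^a=\Theta(n^{1-\delta/2})$, and we proceed as follows.

\smallskip
\textbf{Round 1}: Probe all pairs in a set $S$ of $\lceil2^{a/2}\log n\rceil$ vertices disjoint from $V'$. W.h.p.\ $S$ contains a clique $A$ of size $a$.

\textbf{Round 2}: Probe all pairs between $A$ and $V'$.

\textbf{Round 3}: Probe all pairs among the common neighbors of $A$ in $V'$. W.h.p.\ there are $(1-\eta+o(1))h$ common neighbors.

\smallskip\noindent
The first two rounds cost $o(q)$ probes and the third at most $(1-\eta)q$. The clique found is as large as before. If $\delta>6/5$ then $|S|n=o(q)$, so we can probe all pairs between $S$ and $V'$ in Round~1 and omit Round~2.
\end{proof}

\section{Upper bounds}\label{sec:upper}

A clique is \emph{certified} if all its pairs have been probed by the end of the run.

\begin{thm}\label{thm:quant}
Let $k$ be an integer such that $k-\kappa$ lies between two positive constants. For every algorithm that makes at most $q$ probes, the expected number of certified cliques of size $k$ is at most $q^{-(k-\kappa)/2+o(1)}$.
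\end{thm}

Theorem~\ref{thm:main}(b) follows by taking $k=\lfloor\kappa+\eps\rfloor+1$ and letting the algorithm probe all pairs among $k$ of its output vertices. By Lemma~\ref{lem:kappa}, these $O(\log^2q)$ additional probes change $\kappa$ by $o(1)$.

Fix an algorithm. We may assume that it is deterministic and never repeats a probe. \emph{Time} $t$ is the moment after the $t$-th probe. The \emph{degree} of a vertex always means the number of probes made at it so far. We write $N(A)$ for the set of common neighbors of $A$ in $G$, whether probed or not, with $N(\emptyset)=V$. By Lemma~\ref{lem:kappa},
\begin{equation}\label{eq:k}
k=a_*+2L-2\log L+O(1),\qquad k=\Theta(L),\qquad\log(n+1)\le k .
\end{equation}
We use the parameters
\[
D=k^{0.8},\quad D'=k^{0.82},\quad J=2\lceil k^{0.84}\rceil,\quad u=\lceil k^{1.86}\rceil,\quad\rho=\lceil k^{0.97}\rceil,\quad r=4\rho,
\]
and $a_0=\max\{0,\lfloor a_*-D\rfloor\}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $2^{-\Omega(k^3)}$. Everything that we count is bounded by $2^{O(k^2)}$, so such failures contribute negligibly to expectations. All asymptotic estimates are uniform in the algorithm and in the sets under discussion.

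The plan is to find, in an arbitrary certified clique $K$, a set $A$ that plays the role of the greedy vertices and a set $U$ that plays the role of the final pool. An early stopping time shows that such an $A$ exists approximately. A late stopping time identifies $U$ with the correct leading constant. At that time $K$ has the following form.

\begin{definition}\label{def:near}
Let $R$ be a set of $r$ vertices. If at some time exactly $u$ pairs inside $R$ are unprobed, let $M_R$ be the set of these pairs. A \emph{near-clique} is a pair $(K,R)$ with $R\subseteq K$, $|R|=r$ and $|K|=k$, such that $M_R$ is defined and every pair inside $K$ that is not in $M_R$ is an edge of $G$.
\end{definition}

Near-cliques are about $2^u$ times as likely as cliques. This leaves enough room to bound their number in all sets simultaneously, so it will not matter that the algorithm chose $U$ after seeing many edges.

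\begin{thm}\label{thm:count}
The following statements hold w.o.p.
\begin{enumerate}
\item[(a)] For every set $U$ with $|U|\le k\sqrt q$, all but at most $2^{L^2/2-D^2/3}$ of the cliques $T\subseteq U$ of size $\lfloor\log n\rfloor$ have a subset $A_0$ with $|A_0|=a_0$ and $|U\cap N(A_0)|\ge2^{L-D}$.
\item[(b)] For every set $T$ with $|T|\ge a_*+0.9J$, at most $2^{u-0.8JL}$ near-cliques $(K,R)$ have $T\subseteq K$.
\item[(c)] Let $A$ be a set, let $W\subseteq N(A)$, and let $w\ge|W|$. Suppose that $\big||A|-a_*\big|\le20D'$ and $|\log w-L|\le20D'$. Put $y=k-|A|$ and $\gamma=\max\{1,|N(A)|/w\}$. Then the number of near-cliques $(K,R)$ such that $A\subseteq K\setminus R$, $K\setminus(A\cup R)\subseteq W$, and
\begin{equation}\label{eq:unbiased}
|W\cap N(B)|\le2^{-0.8|B|}w\qquad\text{for all }B\subseteq K\setminus A\text{ with }|B|\le J,
\end{equation}
is at most
\begin{equation}\label{eq:count}
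2^{u-JL/4}+2^{u+o(L)}\,\gamma^r\,2^{\frac y2(|A|+\omega(w)-k)} .
\end{equation}
\end{enumerate}
\end{thm}

We postpone the proof to Section~\ref{sec:count}, and first use it to prove Theorem~\ref{thm:quant}.

\subsection{Resampling, containers, and typical graphs}

Suppose that we are given a family of pairs $(G,K)$, where $K$ is a clique of $G$, and that to each we assign a set $M$ of at least $m$ pairs inside $K$. An \emph{image} of $(G,K)$ is a pair $(G',K)$ in which $G'$ agrees with $G$ outside $M$.

\begin{lemma}\label{lem:resample}
The expected number of $K$ such that $(G,K)$ is in the family is at most $2^{-m}$ times the expected number of $K$ such that $(G',K)$ is an image, where both $G$ and $G'$ have distribution $G_{n,\frac12}$. If no pair of $M$ is probed by time $t$ in the run on $G$, then the runs on $G$ and on any image graph $G'$ agree up to time $t$.
\end{lemma}

\begin{proof}
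Each $(G,K)$ has at least $2^m$ images. An image determines $G$, by completing $K$ to a clique. All graphs are equally likely, so the first claim follows. The second follows by induction on $t$.
\end{proof}

Next we define the candidates for the final pool. The \emph{index} at a given time is the largest integer $h$ such that at least $h$ vertices have degree at least $h$. It never decreases. Let $H$ be its final value, so that $H\le\sqrt{2q}$. Put $b=\lceil2^{L-3J}\rceil$. A run produces two types of lists.
\begin{itemize}
\item Type 0: for each multiple $\theta$ of $b$ with $0<\theta\le2\sqrt q$, the vertices whose degree reaches $\theta$, in the order in which this happens (breaking ties by label).
\item Type 1: for each vertex $z$, the vertices found to be adjacent to $z$, in the order found.
\end{itemize}
A \emph{container} of type $\sigma\in\{0,1\}$ is an initial segment $U$ of a list of type $\sigma$ that is either the whole list or has length divisible by $b$, and that satisfies
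\begin{equation}\label{eq:container}
2^\sigma|U|\le H+4b .
\end{equation}
In particular $|U|\le2\sqrt q$. Containers are specified by $\theta$ or $z$ and a number of blocks of length $b$, so there are $2^{O(k)}$ of them. At most $2^{L+J+1}$ vertices reach degree $2^{L-J}$. Hence
\begin{equation}\label{eq:numcontainers}
\text{at most }2^{\sigma L+O(J)}\text{ containers of type $\sigma$ have size at least }2^{L-J}.
\end{equation}

\begin{lemma}\label{lem:typical}
The following statements hold w.o.p.
\begin{enumerate}
\item[(i)] Every set $T$ with $|T|\le2k$ has $|N(T)|\le(1+1/k)n2^{-|T|}+k^6$.
\item[(ii)] For every integer $j\ge2$ and every set $W$ with $|W|\ge k^4j^3$, there is a set $Z=Z(W,j)$ of at most $k^3j^2$ vertices such that
\[
|W\cap N(A\cup B)|\le2^{-|B|}|W\cap N(A)|+|W|/j
\]
whenever $A\subseteq Z$, $B\cap Z=\emptyset$ and $|A|,|B|\le k$.
\item[(iii)] For every vertex $z$ and every $d\le2\sqrt q$, at most $(d+b)/2$ of the first $d$ probes at $z$ find an edge.
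\item[(iv)] If $U$ is a container, $|A|\le k$ and $w:=|U\cap N(A)|\ge k^{10}$, then at least $(1-1/k)2^{|A|+1}w-3k\sqrt q$ probes have an endpoint in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from the Chernoff bound and a union bound.

(ii) Start with $Z=\emptyset$. As long as some $(A,B)$ violates the inequality, add $B$ to $Z$. It suffices to show that this cannot happen $m=k^2j^2$ times. If it does, we get pairs $(A_i,B_i)$, $i\le m$, with the $B_i$ disjoint and $A_i\subseteq\bigcup_{l<i}B_l$. Let $W'=W\setminus\bigcup_iB_i$. Since $km\le|W|/(2j)$,
\[
|W'\cap N(A_i\cup B_i)|>2^{-|B_i|}|W'\cap N(A_i)|+|W|/(2j)\qquad\text{for all }i\le m.
\]
Fix $W$ and the sequence, and expose the pairs between $W'$ and $B_1,B_2,\dots$ in turn. By Hoeffding's inequality, each of these events has conditional probability at most $e^{-|W|/(2j^2)}$. So all of them hold with probability at most $e^{-k^2|W|/2}$. Given $j$ and $|W|$, there are at most $2^{k|W|}$ choices of $W$ and at most $2^{2k^2m}\le2^{|W|}$ sequences. A union bound proves (ii).

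(iv) Fix $A$ and the specification of the container. After the run ends, probe all remaining pairs between $A$ and $U\setminus A$. This adds at most $2k\sqrt q$ probes. A probe between a vertex $v\notin A$ and $A$ has \emph{level} $i$ if exactly $i$ earlier probes joined $v$ to $A$, and all of them found edges. Let $c_i$ be the number of probes of level $i$, and let $p_i$ be the number of these that find edges. Then $c_{i+1}\le p_i$, and $c_i\ge p_i\ge w$ for $i<|A|$.

The level of a probe is known before its answer, so the successive answers at a given level are independent fair coins. Thus w.o.p., for all choices of $A$, container and $i$, and all $c\ge k^{10}$, the first $c$ probes of level $i$ find at most $(1+k^{-2})c/2$ edges. By downward induction,
\[
c_i\ge(1+k^{-2})^{-(|A|-i)}2^{|A|-i}w\ge(1-1/k)2^{|A|-i}w .
\]
Sum over $0\le i<|A|$, subtract the added probes, and use $w\le2\sqrt q$.
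\end{proof}

Call a graph \emph{typical} if it satisfies the conclusions of Theorem~\ref{thm:count} and Lemma~\ref{lem:typical}.

\subsection{The first stopping time}\label{sec:first}

For a time $t$ and a set $P$ of at most $\sqrt k+1$ vertices, let $U(t,P)$ consist of the vertices of degree at least $\sqrt q$ at time $t$, together with, for each $z\in P$, the first $\lfloor\sqrt q\rfloor$ vertices probed against $z$ by time $t$ (or all of them, if there are fewer). Then $|U(t,P)|\le k\sqrt q$, and there are $2^{O(k^{3/2})}$ choices of $(t,P)$.

Let $K$ be a certified $k$-clique. Replay the run. After each probe, \emph{mark} vertices of $K$, one at a time, by the following rules for as long as one applies.
\begin{enumerate}
\item If an unmarked vertex of $K$ has degree at least $\sqrt q$, mark it.
\item Otherwise, if an unmarked $z\in K$ has been probed against at least $\sqrt k$ unmarked vertices of $K$, call $z$ a \emph{pivot} and mark those vertices.
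\end{enumerate}
Stop as soon as $\lfloor\log n\rfloor$ vertices are marked. This does happen, since $K$ is eventually fully probed and $k-\lfloor\log n\rfloor=L-O(\log k)$. Let $t$ be the time at which we stop, $T$ the marked set, and $P$ the set of pivots. Then $|P|\le\sqrt k+1$ and $T\subseteq U(t,P)$. No rule applied just before the $t$-th probe, so at time $t$ at most $k^{3/2}$ pairs inside $K\setminus T$ have been probed. Therefore
\begin{equation}\label{eq:fresh}
\text{at time $t$, at least }L^2/2-O(k^{3/2})\text{ pairs inside $K\setminus T$ are unprobed.}
\end{equation}

An \emph{anchor} of $K$ is a set $A_0\subseteq T$ with $|A_0|=a_0$ and $|U(t,P)\cap N(A_0)|\ge2^{L-D}$. Let $\mathcal L$ be the family of all sets $A_0\subseteq V$ of size $a_0$ such that $|U(t,P)\cap N(A_0)|\ge2^{L-D-1}$ for some $(t,P)$.

\begin{lemma}\label{lem:anchor}
The expected number of certified $k$-cliques without an anchor is at most $2^{-D^2/4}$. In a typical graph, $|\mathcal L|\le2^{O(Dk)}$.
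\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:resample} to the cliques without an anchor, taking for $M$ the unprobed pairs in~\eqref{eq:fresh}. Passing to an image changes neither $U(t,P)$ nor any pair that meets $T$. So in a typical $G'$, the set $K$ of an image is specified by $(t,P)$, by one of the exceptional cliques $T$ of Theorem~\ref{thm:count}(a), and by at most $k$ vertices of $N(T)$. By Lemma~\ref{lem:typical}(i), $|N(T)|\le k^7$. The expectation is thus at most
\[
2^{-L^2/2+O(k^{3/2})}\cdot2^{O(k^{3/2})}\cdot2^{L^2/2-D^2/3}\cdot k^{7k}\le2^{-D^2/4},
\]
because $D^2=k^{1.6}$.

For the second claim, fix $U=U(t,P)$ of size at least $2^{L-D-1}$, and let $Z=Z(U,\lceil k2^{D+2}\rceil)$. Then $|Z|=2^{O(D)}$. If $|U\cap N(A_0)|\ge2^{L-D-1}$, then Lemma~\ref{lem:typical}(ii) gives $2^{-|A_0\setminus Z|}k\sqrt q\ge2^{L-D-2}$, so $|A_0\setminus Z|\le2D$. There are at most $(|Z|+1)^k(n+1)^{2D}=2^{O(Dk)}$ such sets. Now sum over $(t,P)$.
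\end{proof}

\subsection{The second stopping time}\label{sec:second}

Define the \emph{deficiency} of a set $A$ with respect to a set $U$ by
\[
\Delta_U(A):=L-\log|U\cap N(A)|-0.9\,(|A|-a_*),
\]
with $\Delta_U(A)=\infty$ if $U\cap N(A)$ is empty. The greedy vertices of Section~\ref{sec:algorithms} have deficiency $O(1)$ with respect to the final pool. The next lemma shows that sets of small deficiency are few, and that they obey the constraints~\eqref{eq:feasible} asymptotically.

\begin{lemma}\label{lem:cores}
In a typical graph, let $U$ be a container of type $\sigma$.
\begin{enumerate}
\item[(a)] Let $|A|\le a_*+2J$, and suppose that $x:=\Delta_U(A)\le D'$. Put $w=|U\cap N(A)|$. Then $x\ge-1$, both $\big||A|-a_*\big|$ and $|\log w-L|$ are at most $10(x+2)$, and $|N(A)|/w\le2^{O(x+2)}$. If $|A|\ge\sigma$, then also
\begin{equation}\label{eq:value}
|A|+\sigma+\omega(w)\le\kappa+\min\{o(1),\,O(1)-x\}.
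\end{equation}
\item[(b)] Let $Z$ be a set of $2^{O(J)}$ vertices and let $-1\le x\le D'$. At most $2^{O(J(x+2))}$ sets $A\subseteq Z$ satisfy $|A|\le a_*+2J$ and $\Delta_U(A)\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $d=|A|-a_*$ and $g=L-\log w$, so that $x=g-0.9d$. We have $w\le|U|\le2^{L+1}$, and $w\le|N(A)|\le2^{L+1-d}$ by Lemma~\ref{lem:typical}(i). Thus $g\ge-1$ and $g\ge d-1$. It follows that $x\ge0.1|d|-1$, which gives all the assertions before~\eqref{eq:value}. It also follows that
\[
2g-d=x+0.9g+0.1(g-d)\ge x-1 .
\]
By Lemma~\ref{lem:kappa}, $|A|+\omega(w)=\kappa+d-2g+O(1)\le\kappa-x+O(1)$.

For the other half of~\eqref{eq:value}, let $a=|A|-\sigma\ge0$ and $h=2^\sigma w$. Lemma~\ref{lem:typical}(i) gives $2^ah\le(1+o(1))n$. By Lemma~\ref{lem:typical}(iv), at least $(1-o(1))2^{a+1}h-o(q)$ probes meet $A$. Since $b=o(w)$, \eqref{eq:container} gives $H\ge(1-o(1))h$. At least $H-k$ vertices outside $A$ each lie in at least $H-k$ probes that avoid $A$. So at least $(1-o(1))h^2/2$ probes avoid $A$, and altogether
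\[
2^{a+1}h+\tfrac12h^2\le(1+o(1))q .
\]
By Lemma~\ref{lem:kappa}, $a+\omega(h)\le\kappa+o(1)$. Finally, $a+\omega(h)=|A|+\sigma+\omega(w)+o(1)$.

(b) Let $X=\lceil10(x+2)\rceil$. By (a), each set $A$ in question has $\big||A|-a_*\big|\le X$ and $|U\cap N(A)|\ge2^{L-X}$. Choose a maximal sequence $A_1,A_2,\dots$ of such sets with $|A_j\setminus A_i|>3X+6$ for $i<j$. Then $|A_i\cup A_j|>a_*+2X+6$, so $|N(A_i)\cap N(A_j)|\le2^{L-2X-5}$ by Lemma~\ref{lem:typical}(i). If the sequence had $m=2^{X+2}$ terms, we would have
\[
|U|\ge m2^{L-X}-\tbinom m22^{L-2X-5}>2\sqrt q ,
\]
which is false. By maximality, every $A$ has $|A\setminus A_i|\le3X+6$ for some $i<m$, and hence $|A_i\setminus A|\le5X+6$. So there are at most $2^{X+2}(|Z|+1)^{8X+12}$ sets $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Since $D^2/L\to\infty$, Lemma~\ref{lem:anchor} allows us to consider only certified cliques $K$ that have an anchor $A_0$. To each we attach sets $U_0$, $A$ and $R$, and then we resample $M_R$.

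\medskip\noindent\textbf{The pool.}
By~\eqref{eq:fresh} and $\rho^2=o(L^2)$, there is a time $\tau\ge t$ at which exactly $\rho^2$ pairs inside $K\setminus A_0$ are unprobed. Call a vertex of $K\setminus A_0$ \emph{good} if it lies in at most $\rho$ of these pairs. At most $2\rho$ vertices of $K\setminus A_0$ are not good. Let $h$ be the index at time $\tau$, and let $\theta$ be the least multiple of $b$ exceeding $h$.

If all good vertices have degree at least $\theta$ at time $\tau$, let $U_0$ be the set of all vertices of degree at least $\theta$ at that time, and put $\sigma=0$. Then $|U_0|\le h$, by the definition of the index. Otherwise choose a good vertex $z$ of degree less than $\theta\le h+b$, let $U_0$ be the set of vertices found adjacent to $z$ by time $\tau$, and put $\sigma=1$. In both cases
\begin{equation}\label{eq:U0}
|U_0|\le2\sqrt q\qquad\text{and}\qquad|K\setminus(A_0\cup U_0)|\le2\rho .
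\end{equation}

\noindent\textbf{The greedy part.}
Call $B\subseteq K$ \emph{admissible} if $|B\setminus A_0|\le2J$, and consider the minimum of $\Delta_{U_0}(B)$ over admissible $B$. If it is at most $D'$, let $A$ be a minimizer. We say that $K$ is in \emph{Case 1} if $|A\setminus A_0|\le J$, and in \emph{Case 2} if $|A\setminus A_0|>J$. If the minimum exceeds $D'$, we say that $K$ is in \emph{Case 3} and put $A=A_0$.

In Cases 1 and 2, the bounds $\Delta_{U_0}(A)\le D'$ and $|U_0|\le2\sqrt q$ give $|A|\ge a_*-2D'$. So in every case $|A_0\setminus A|\le3J$ and $|A|\le a_*+2J$.

\medskip\noindent\textbf{Resampling.}
At time $\tau$, at least $\rho^2-2Jk\ge\rho^2/2$ pairs inside $K\setminus A$ are unprobed. By averaging, some $\rho$ vertices of $K\setminus A$ span at least $\rho^4/(4k^2)>u$ of them. By~\eqref{eq:U0}, $|K\setminus(A\cup U_0)|\le3\rho$. So we can choose $R\subseteq K\setminus A$ of size $r$ that contains $K\setminus(A\cup U_0)$ and spans more than $u$ unprobed pairs at time $\tau$. Apply Lemma~\ref{lem:resample} with $M=M_R$. It now suffices to show that, for each typical $G'$, the number of images $(G',K)$ is at most
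\begin{equation}\label{eq:goal}
2^{u-(k-\kappa)L+o(L)} .
\end{equation}

Consider such an image. The runs on $G$ and $G'$ agree until $M_R$ is defined, which is after time $\tau$. Hence $(K,R)$ is a near-clique of $G'$. Passing from $G$ to $G'$ changes any common neighborhood in at most $r$ vertices, so $A_0$ belongs to the family $\mathcal L$ of $G'$. For $B\subseteq A$, the set $N(B)$ does not change at all.

The set $U_0$ is an initial segment of a list of type $\sigma$ in the run on $G'$. Extend it to a set $U$ by rounding its length up to a multiple of $b$, stopping at the end of the list if necessary. Then $|U\setminus U_0|<b$. Moreover $U$ satisfies~\eqref{eq:container}, by $h\le H$ and, if $\sigma=1$, by Lemma~\ref{lem:typical}(iii). So $U$ is a container of $G'$. From now on all neighborhoods are taken in $G'$.

In Cases 1 and 2 put $w=|U\cap N(A)|$. As $\Delta_U(A)\le D'$, Lemma~\ref{lem:cores}(a) gives $|U|\ge w\ge2^{L-20D'}$. We claim that
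\begin{equation}\label{eq:inZ}
A\subseteq Z_U:=Z(U,2^J).
\end{equation}
Suppose that $s:=|A\setminus Z_U|\ge1$. The set $A\cap Z_U$ is admissible, so $|U_0\cap N(A\cap Z_U)|\le2^{0.9s}w$ by the choice of $A$. Lemma~\ref{lem:typical}(ii) then gives
\[
w\le2^{-s}(2^{0.9s}w+b)+2^{L+1-J}\le2^{-0.1}w+o(w).
\]
This contradiction proves~\eqref{eq:inZ}. Note that $|Z_U|=2^{O(J)}$. We now count the images in each case.

\medskip\noindent\textbf{Case 1.}
Let $W=U\cap N(A)$, so that $K\setminus(A\cup R)\subseteq W$. If $B\subseteq K\setminus A$ and $1\le|B|\le J$, then $A\cup B$ is admissible. By the choice of $A$,
\begin{equation}\label{eq:check}
|W\cap N(B)|\le2^{-0.9|B|}w+b+r\le2^{-0.8|B|}w,
\end{equation}
where we used $b+r=o(2^{-J}w)$. So $(K,R)$ is counted by Theorem~\ref{thm:count}(c). If $\sigma=1$ then $z\in A$, since otherwise adding $z$ would have decreased the deficiency by $0.9$. Thus $|A|\ge\sigma$, and~\eqref{eq:value} applies.

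We sum~\eqref{eq:count} over $\sigma$, $U$ and $A$. Group the terms by the integer $x=\lceil\Delta_U(A)\rceil\in[-1,D'+1]$. By~\eqref{eq:numcontainers}, \eqref{eq:inZ} and Lemma~\ref{lem:cores}(b), there are at most $2^{\sigma L+O(J(x+2))}$ pairs $(U,A)$ with given $\sigma$ and $x$. The first term of~\eqref{eq:count} therefore contributes at most $2^{u-JL/5}$ in total. In the second term, $\gamma^r\le2^{O(r(x+2))}$ and $y/2=(1+o(1))L$. Since $J$ and $r$ are $o(L)$, \eqref{eq:value} shows that its contribution for given $\sigma$ and $x$ is at most
\[
2^{u+o(L)(x+2)-L\max\{k-\kappa,\;x-O(1)\}} .
\]
Each of these $O(k)$ quantities is bounded by~\eqref{eq:goal}, and hence so is their sum.

\medskip\noindent\textbf{Case 2.}
By Lemma~\ref{lem:anchor}, \eqref{eq:inZ} and Lemma~\ref{lem:cores}(b), the number of triples $(A_0,U,A)$ is at most $2^{O(Dk)+O(k)+O(JD')}=2^{o(JL)}$. The set $K$ contains $A_0\cup A$, which has more than $a_0+J\ge a_*+0.9J$ vertices. By Theorem~\ref{thm:count}(b), there are at most $2^{u-JL/2}$ images.

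\medskip\noindent\textbf{Case 3.}
Let $W=U\cap N(A_0)$, and define $w$ by
\[
\log w=L-D'+1+0.9(a_*-a_0)=L-(1+o(1))D' .
\]
Every admissible set had deficiency more than $D'$. Hence $|W|\le w/2+b\le w$, and~\eqref{eq:check} holds as before. So Theorem~\ref{thm:count}(c) applies, with $\gamma\le2^{O(D')}$ and $|A_0|+\omega(w)-k=-(2+o(1))D'$. There are $2^{O(Dk)}=2^{o(D'L)}$ pairs $(A_0,U)$, so there are at most $2^{u-D'L}$ images.

\medskip
The three cases together prove~\eqref{eq:goal}.
\end{proof}

\subsection{Counting cliques and near-cliques}\label{sec:count}

In this subsection we prove Theorem~\ref{thm:count}. In each part, the deletion method gives a sparse graph such that the objects avoiding it obey the first moment bound. Any other object contains one of its few edges. We fix that edge and repeat.

\begin{lemma}\label{lem:deletion}
Let $\mathcal X$ be a finite set of items. Each item $\xi$ has an event $E_\xi$ and a set $P_\xi$ of at most $k^2$ pairs of vertices. Let $m\ge1$, and suppose that $\mathbb P(E_{\xi_1}\cap\dots\cap E_{\xi_m})\le p^m$ whenever $P_{\xi_1},\dots,P_{\xi_m}$ are pairwise disjoint. Then with probability at least $1-2^{-m}$ there is a set $\Gamma$ of at most $mk^2$ pairs such that $E_\xi$ occurs for at most $2p|\mathcal X|$ items $\xi$ with $P_\xi\cap\Gamma=\emptyset$.
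\end{lemma}

\begin{proof}
If there is no such $\Gamma$, then by choosing items one at a time we get more than $(2p|\mathcal X|)^m$ sequences of $m$ items whose events occur and whose sets $P_\xi$ are pairwise disjoint. The expected number of such sequences is at most $(p|\mathcal X|)^m$. Apply Markov's inequality.
\end{proof}

Near-cliques satisfy this hypothesis, even though $M_R$ is chosen adaptively.

\begin{lemma}\label{lem:product}
Fix pairs $(K_i,R_i)$, $i\le m$, and pairwise disjoint sets $P_i$, where $P_i$ consists of pairs inside $K_i$. The probability that all the $(K_i,R_i)$ are near-cliques is at most $\prod_i2^{u-|P_i|}$.
\end{lemma}

\begin{proof}
Reveal the pairs in the order of the run, and then reveal all the other pairs. Call a pair of $P_i$ \emph{required} unless, just before it is revealed, $M_{R_i}$ is already defined and contains it. Whether a pair is required is known before it is revealed. Start with the value~1, double it whenever a required pair is an edge, and set it to zero whenever a required pair is a non-edge. This is a nonnegative martingale. No required pair of $P_i$ belongs to $M_{R_i}$, and at least $|P_i|-u$ pairs of $P_i$ are required. So if all the $(K_i,R_i)$ are near-cliques, the final value is at least $\prod_i2^{|P_i|-u}$. Apply Markov's inequality.
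\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(a)]
For a fixed set $W$ and $y\le k$, apply Lemma~\ref{lem:deletion} to the $y$-subsets of $W$ and the events that they are cliques, with $m=k^3|W|$. Take a union bound. W.o.p., for every nonempty $W$ and every $y\le k$ there is a set $\Gamma(W,y)$ of at most $k^5|W|$ pairs such that at most $2|W|^y2^{-\binom y2}$ cliques of size $y$ in $W$ contain none of its pairs. Assume this and Lemma~\ref{lem:typical}(ii).

Given a clique $T\subseteq U$ of size $\lfloor\log n\rfloor$, build a subset $S$ of $T$, starting from $S=\emptyset$. At each step let $W=U\cap N(S)$ and $y=|T\setminus S|$, and use the first of these rules that applies.
\begin{enumerate}
\item If $|W|<k^7$, stop.
\item If $T\setminus S$ contains a vertex of $Z(W,k)$, add one such vertex to $S$.
\item If $T\setminus S$ contains a pair of $\Gamma(W,y)$, add both vertices of one such pair to $S$.
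\item Stop.
\end{enumerate}
Rule 2 has at most $k^5$ possible outcomes. Rule 3 has at most $k^5|W|$, and it multiplies $|W|$ by at most $1/4+1/k$, because the pair avoids $Z(W,k)$. Thus after $l$ uses of Rule~3 we have $|W|\le e^4k2^{L-2l}$.

Suppose that Rule 3 is used $i$ times in all, and let $\lambda=\lceil\log\max\{1,|W|\}\rceil$ for the final $W$. Then $0\le\lambda\le L-2i+O(\log k)$. (This holds for empty $W$ too, as Rule~3 is used only when $|W|\ge k^7$.) The number of possible histories with given $i$ and $\lambda$ is at most
\[
k^{O(k)}\prod_{l<i}2^{L-2l}\le k^{O(k)}2^{(L^2-(L-2i)^2)/4}\le k^{O(k)}2^{(L^2-\lambda^2)/4}.
\]
A history that ends with Rule 1 comes from at most $k^{7k}$ cliques $T$. Such histories account for at most $k^{O(k)}2^{L^2/4}$ cliques. A history that ends with Rule 4 comes from at most $2^{1+\lambda y-\binom y2}=2^{\lambda^2/2-(y-\lambda)^2/2+O(k)}$ cliques. So for given $i$, $\lambda$ and final $y$, such histories account for at most
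\begin{equation}\label{eq:crude}
k^{O(k)}\,2^{(L^2+\lambda^2)/4-(y-\lambda)^2/2}
\end{equation}
cliques.

If $T$ has no subset $A_0$ as in the statement, then at the end either $|W|<2^{L-D}$ or $|S|<a_0$. In the first case $\lambda\le L-D+1$, and~\eqref{eq:crude} is at most $k^{O(k)}2^{L^2/2-DL/4}$. In the second case $a_0>0$, so $a_0\le a_*-D$ and $y\ge L+D-1$. Then $y-\lambda\ge D-O(\log k)$, and~\eqref{eq:crude} is at most $k^{O(k)}2^{L^2/2-D^2/2}$. Sum over $i$, $\lambda$ and $y$, and use $k\log k=o(D^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
Fix a set $S$ with $a_*\le|S|\le k$, and write $j=|S|-a_*$ and $y=k-|S|$. By~\eqref{eq:k}, $y+j=2L-O(\log k)$. Take as items the at most $2^kn^y$ pairs $(K,R)$ with $S\subseteq K$, with the events that they are near-cliques. Let $P_{(K,R)}$ consist of the pairs inside $K$ that are not inside $S$. Apply Lemmas~\ref{lem:deletion} and~\ref{lem:product} with $m=k^3$, and take a union bound over $S$. W.o.p., for every such $S$ there is a set $\Gamma_S$ of at most $k^5$ pairs, none of them inside $S$, such that the number of near-cliques in which $K$ contains $S$ but no pair of $\Gamma_S$ is at most
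\begin{equation}\label{eq:ambient}
2^{k+1}n^y2^{u-y|S|-\binom y2}=2^{u+y(L-j-y/2)+O(k)}=2^{u-yj/2+O(k\log k)} .
\end{equation}

Given a near-clique with $T\subseteq K$, start with $S=T$. While $y>J$ and $K$ contains a pair of $\Gamma_S$, add the vertices of one such pair to $S$. There are $k^{O(k)}$ possible histories. A history ending with $y\le J$ comes from at most $2^kn^J\le2^{u-JL}$ near-cliques, because $Jk=o(u)$. For any other history~\eqref{eq:ambient} applies. There both $y$ and $j$ are at least $0.9J$, so $yj/2\ge(0.9-o(1))JL$. Since $k\log k=o(JL)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(c)]
Fix sets $A\subseteq S$ with $|S|\le k$, and arbitrary sets $W_1,W_2$. Take as items the pairs $(K,R)$ with
\[
S\subseteq K,\qquad R\cap A=\emptyset,\qquad K\setminus(S\cup R)\subseteq W_1,\qquad R\setminus S\subseteq W_2 .
\]
Let $P_{(K,R)}$ consist of the pairs inside $K\setminus S$. Apply Lemmas~\ref{lem:deletion} and~\ref{lem:product} with $p=2^{u-\binom{k-|S|}2}$ and $m=k^3(1+|W_1|+|W_2|)$. By a union bound, w.o.p.\ the conclusion holds for all $A,S,W_1,W_2$. Assume this, part (b), and Lemma~\ref{lem:typical}(i).

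Now let $A,W,w$ be as in the statement. For $S\supseteq A$, let $\Gamma_S$ be the set obtained for $W_1=W\cap N(S\setminus A)$ and $W_2=N(A)$. As $|N(A)|\le2^{L+o(L)}$, we have $|\Gamma_S|\le2^{L+o(L)}$.

Given a near-clique $(K,R)$ to be counted, start with $S=A$. While $|S\setminus A|<J$ and $K\setminus S$ contains a pair of $\Gamma_S$, add one such pair to $S$. All non-edges of $K$ lie inside $R$, so at each step $(K,R)$ is one of the items for the current $S$. There are at most $2^{i(L+o(L))}$ histories with $i$ steps.

If the process takes $J/2$ steps, then $|S|=|A|+J\ge a_*+0.9J$. By part (b), these histories account for at most $2^{JL/2+o(JL)}2^{u-0.8JL}\le2^{u-JL/4}$ near-cliques. This is the first term of~\eqref{eq:count}.

Suppose that it stops after $i<J/2$ steps. Put $y'=y-2i$ and $v=2^{-1.6i}w$. By~\eqref{eq:unbiased}, $|W_1|\le v$. An item is specified by $R\cap S$, which determines $s=|R\setminus S|\le r$, by $s$ vertices of $N(A)$, and by $y'-s$ vertices of $W_1$. So the number of items is at most
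\[
2^J\max_{s\le r}\frac{v^{y'-s}|N(A)|^s}{(y'-s)!\,s!}\le2^Jk^r\big(2^{1.6i}\gamma\big)^r\,\frac{v^{y'}}{y'!}.
\]
The number of near-cliques with this history is at most $2^{1+u-\binom{y'}2}$ times this quantity. We compare it with $\Phi:=w^y2^{-\binom y2}/y!$. Since $\log w=(1+o(1))L$ and both $y$ and $y'$ are $(2+o(1))L$,
\[
\frac{v^{y'}2^{-\binom{y'}2}}{y'!}\le\Phi\cdot w^{-2i}\,2^{-1.6iy'}\,2^{2iy}\,k^{2i}=\Phi\cdot2^{-i(1.2L+o(L))}.
\]
We also have $J+r\log k=o(L)$. So all histories with $i$ steps together account for at most $2^{u+o(L)}\gamma^r\Phi\,2^{-i(0.2L+o(L))}$ near-cliques, and the sum over $i$ is at most $2^{u+o(L)}\gamma^r\Phi$. Finally, $y!\ge(y/e)^y$ and $\log y=\log\log w+1+o(1)$, so
\[
\log\Phi\le\frac y2\big(2\log w-2\log y+2\log e+1-y\big)=\frac y2\big(|A|+\omega(w)-k\big)+o(L).
\]
This gives the second term of~\eqref{eq:count}.
\end{proof}

\subsection{Explicit bounds}\label{sec:explicit}

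\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
When $2^ah\le n$ we have $2^{a+1}h=o(q)$. By Lemma~\ref{lem:kappa}, $\kappa$ is therefore, up to $o(1)$, the maximum of $a+\omega(\min\{\sqrt{2q},n2^{-a}\})$ over integers $a\ge0$ with $a=\xi+O(1)$, where $\xi=\log(n/\sqrt{2q})\ge0$. For such $a$ this expression equals
\[
\xi-|a-\xi|+\omega(\sqrt{2q})+o(1).
\]
So the best $a$ is an integer nearest to $\xi$. Now substitute $\xi=\log n-\frac12\log q-\frac12$ and $\omega(\sqrt{2q})=\log q-2\log\log q+2\log e+2+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
With $y=k-a$, the two terms in the definition of $q_k$ have orders $y2^{k-y/2}$ and $y^22^y$. They balance at $y=\frac23(k-\log k)+O(1)$, which gives $q_k=\Theta(k^{4/3}2^{2k/3})$. Note that $\omega(g_y)=y+o(1)$ as $y\to\infty$.

Let $a$ attain the minimum in $q_k$. The pair $(a,(1+\eta/3)g_{k-a})$ is feasible for $q=(1+\eta)q_k$. So $\kappa\ge k+\Omega(1)$, and Theorem~\ref{thm:main}(a) applies.

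Now let $q=(1-\eta)q_k$, and suppose that $\kappa\ge k-o(1)$ along a subsequence. An optimal pair $(a,h)$ has $a\le k/3+O(\log k)$ by Lemma~\ref{lem:kappa}, and $\omega(h)\ge k-a-o(1)$. Thus $h\ge(1-o(1))g_{k-a}$, and feasibility gives $q\ge(1-o(1))q_k$, a contradiction. Hence $\kappa\le k-\Omega(1)$, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABHM}
R.~Alweiss, C.~Ben Hamida, X.~He, and A.~Moreira.
On the subgraph query problem.
\emph{Combinatorics, Probability and Computing}, 30, 2021. arXiv:1911.04413.

\bibitem{BE}
B.~Bollob\'as and P.~Erd\H{o}s.
Cliques in random graphs.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 80:419--427, 1976.

\bibitem{CFGH}
D.~Conlon, J.~Fox, A.~Grinshpun, and X.~He.
Online Ramsey numbers and the subgraph query problem.
In \emph{Building Bridges II}, pages 159--194. Springer, 2019.

\bibitem{CP}
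E.~Cs\'oka and A.~Pongr\'acz.
Finding cliques and dense subgraphs using edge queries.
arXiv:2310.06826, 2023.

\bibitem{FF}
U.~Feige and T.~Ferster.
A tight bound for the clique query problem in two rounds.
arXiv:2112.06072, 2021.

\bibitem{FGNRT}
U.~Feige, D.~Gamarnik, J.~Neeman, M.~Z. R\'acz, and P.~Tetali.
Finding cliques using few probes.
\emph{Random Structures \& Algorithms}, 56(1):142--153, 2020.

\bibitem{JR}
S.~Janson and A.~Ruci\'nski.
The deletion method for upper tail estimates.
\emph{Combinatorica}, 24:615--640, 2004.

\bibitem{Matula}
D.~W. Matula.
The employee party problem.
\emph{Notices of the American Mathematical Society}, 19:A-382, 1972.

\bibitem{RoRu}
V.~R\"odl and A.~Ruci\'nski.
Threshold functions for Ramsey properties.
\emph{Journal of the American Mathematical Society}, 8:917--942, 1995.

\bibitem{RR}
H.~Roy Choudhury and V.~Rao.
The cost of a clique.
arXiv:2612.33736, 2026.

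\end{thebibliography}

\end{document}
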